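\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=27mm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand\R{\mathbb R}
\newcommand\E{\mathbb E}
\newcommand\cL{\mathcal L}
\newcommand\dd{\,\mathrm d}
\newcommand\ep{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf Spreading rates of a nonlocal free-boundary problem with sign-changing growth: an adiabatic law, random media, and applications}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\bf Abstract.} We determine how fast the front advances in the nonlocal logistic free-boundary problem with a heterogeneous, sign-changing growth rate. For every unimodal kernel of finite variance and every bounded growth rate that allows persistence, the time needed to reach a point is comparable to the integral of the reciprocal outgoing flux of the equilibria on fixed intervals. This law is asymptotically exact whenever spreading is sublinear. In stationary ergodic media it yields a deterministic spreading speed and a necessary and sufficient condition for the speed to be positive. For general kernels, under a condition on the gaps between favorable patches, the speed exists and is finite if and only if the kernel has a first moment. Applications give exact rates of acceleration and deceleration, and an explicit transition from linear spreading to spreading like $t^\kappa$, $\kappa<1$, in a Poisson landscape.
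\end{quote}

\section{Introduction}

The spectral bound tells us whether a habitat can support a population. When the habitat is enlarged by the population itself, one also wants to know how fast it grows. We study this question for
\begin{equation}\label{1.1}
\begin{cases}
\displaystyle u_t=d\int_0^{h(t)}K(x-y)u(t,y)\dd y+(m(x)-d)u-u^2,&t>0,\ 0\le x<h(t),\\[2mm]
\displaystyle h'(t)=\mu\int_0^{h(t)}Q(h(t)-x)u(t,x)\dd x,\quad u(t,h(t))=0,&t>0,\\[2mm]
h(0)=h_0,\quad u(0,x)=u_0(x),&0\le x\le h_0,
\end{cases}
\end{equation}
where $Q(r)=\int_r^\infty K(z)\dd z$ and $d,\mu,h_0>0$. The datum $u_0$ is continuous, positive on $[0,h_0)$ and zero at $h_0$. Functions on an interval are always extended by zero, and we write
\[
\cL v=dK*v+(m-d)v,\qquad \Phi_\xi[v]=\int_{-\infty}^\xi Q(\xi-x)v(x)\dd x .
\]
Let $s(y,\xi)$ be the spectral bound of $\cL$ on $C([y,\xi])$. The standing hypotheses are:
\begin{enumerate}[leftmargin=12mm]
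\item[\bf(J)] $K$ is continuous, bounded, even and nonnegative, $K(0)>0$, and $\int_\R K=1$.
\item[\bf(M)] $m\in C(\R)$, $|m|\le M$, and $s(0,l)>0$ for some $l>0$.
\end{enumerate}
If $s(y,\xi)>0$, the equation $\cL U=U^2$ on $[y,\xi]$ has a unique positive continuous solution $U_{y,\xi}$. Otherwise we put $U_{y,\xi}=0$. The {\bf equilibrium flux} is
\[
F_y(\xi)=\Phi_\xi[U_{y,\xi}].
\]
Both quantities increase as $y$ decreases, and $U_{y,\xi}$ also increases with $\xi$. Infinite endpoints denote monotone limits. A solution of \eqref{1.1} is {\bf spreading} if $h(t)\to\infty$.

The nonlocal free-boundary model is due to Cao, Du, Li and Li~\cite{CDLL}; the version with one fixed end was studied in \cite{LLW}. In a homogeneous medium, Du, Li and Zhou~\cite{DLZ} proved that spreading has a positive finite speed if $\int_\R|z|K<\infty$ and is accelerated otherwise. Du and Ni treated cooperative systems~\cite{DN1} and found exact acceleration rates~\cite{DN2}, and Cheng and Yuan~\cite{CY} considered media that are almost periodic in time. For local diffusion, spreading speeds in spatially periodic and almost periodic media were obtained in \cite{DL,L}, and sign-changing growth rates were studied in \cite{W}. For \eqref{1.1} under {\bf(J)} and {\bf(M)}, Wang and Zhang~\cite{WZ} recently established a sharp spreading--vanishing threshold. They do not treat the rate of spreading.

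The speeds in \cite{DLZ,DL,L} are those of semi-waves, behind which the population is uniformly positive. When $m$ changes sign or tends to zero, the population can be arbitrarily small on long stretches, and the front nearly stops there. This leads to two questions:
\begin{enumerate}[label=(\arabic*)]
\item Which quantity determines the position of the front in an arbitrary medium?
\item Is there a spreading speed in a periodic or random medium, and when is it zero, positive or infinite?
\end{enumerate}

We answer Question~(1) for kernels that satisfy
\begin{enumerate}[leftmargin=12mm]
\item[\bf(K)] $K$ is nonincreasing on $[0,\infty)$, and $\nu:=\int_\R z^2K(z)\dd z<\infty$.
\end{enumerate}
Nothing beyond {\bf(M)} is required of the medium.

\begin{theo}[Adiabatic law]\label{th1}
Assume {\bf(K)}, and let $(u,h)$ be a spreading solution. Fix $x_0>h_0$ with $s(0,x_0)>0$, and set
\[
T(x)=h^{-1}(x),\qquad \Theta(x)=\int_{x_0}^x\frac{\dd\xi}{F_0(\xi)}.
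\]
For every $\ep>0$ there is a constant $C_\ep$ such that
\begin{equation}\label{1.2}
|\mu T(x)-\Theta(x)|\le\ep\,\Theta(x)+C_\ep x\qquad\text{for all }x\ge x_0 .
\end{equation}
In particular, $T/\Theta$ stays between two positive constants for large $x$. Moreover, $h(t)/t\to0$ if and only if $\Theta(x)/x\to\infty$, and in that case $\Theta(h(t))\sim\mu t$.
\end{theo}

Thus the front follows the scalar equation $h'=\mu F_0(h)$, as if the population were always at equilibrium. The term $C_\ep x$ cannot be removed: for constant $m$ and compactly supported $K$, the speed stays bounded as $\mu\to\infty$~\cite{DLZ}.

For Question~(2) we use the following setting, in which {\bf(M)} holds almost surely.
\begin{enumerate}[leftmargin=12mm]
\item[\bf(E)] $m$ is a stationary ergodic process on $\R$ with continuous paths, $|m|\le M$, and $s(0,l)>0$ with positive probability for some $l>0$.
\end{enumerate}

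\begin{theo}[Spreading speed in random media]\label{th2}
Assume {\bf(K)} and {\bf(E)}, and set $\mathcal H=\E[1/F_{-\infty}(0)]\in(0,\infty]$. The following statements hold:
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a constant $c_*=c_*(\mu)\in[0,\infty)$ such that, almost surely, every spreading solution satisfies $h(t)/t\to c_*$.
\item $c_*>0$ if and only if $\mathcal H<\infty$. In particular, positivity of the speed does not depend on $\mu$.
\item $c_*(\mu)\le\mu/\mathcal H$, and $c_*(\mu)/\mu\to1/\mathcal H$ as $\mu\searrow0$.
\end{enumerate}
\end{theo}

We next drop {\bf(K)}. Under {\bf(E)}, fix any $l,\sigma>0$ such that $U_{-l,0}\ge\sigma$ on $[-l,0]$ with positive probability. Call $p$ a {\bf favorable point}, and $[p-l,p]$ a {\bf favorable patch}, if $U_{p-l,p}\ge\sigma$ on $[p-l,p]$. Let $p(x)$ be the last favorable point not exceeding $x$, and put $\ell(x)=x-p(x)+l$.

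\begin{theo}[General kernels]\label{th3}
Assume {\bf(E)}. The following statements hold almost surely for every spreading solution:
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose that either \textup{(a)} $\ell(0)$ is bounded, or \textup{(b)} $K$ is nonincreasing on $[0,\infty)$ and $\E[1/Q(\ell(0)+1)]<\infty$. Then $h(t)/t$ tends to a constant $c_*\in(0,\infty]$, and $c_*<\infty$ if and only if $\int_\R|z|K(z)\dd z<\infty$.
\item Suppose that $K(z)\sim k|z|^{-\alpha}$ as $|z|\to\infty$, with $k>0$ and $1<\alpha<2$. Then, with no condition on $\ell$,
\[
h(t)\sim\Big(\frac{\mu k\,\E[U_{-\infty,\infty}(0)]}{2-\alpha}\;t\Big)^{1/(\alpha-1)}.
\]
\end{enumerate}
\end{theo}

Case (a) allows every kernel. It covers periodic and almost periodic media, with the invariant measure on the hull, and all ergodic media with $\inf m>0$. Case (b) covers media with finite range of dependence when $\log Q(r)=o(r)$. For thinner tails such media can have zero speed.

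\begin{coro}[A Poisson landscape]\label{co1}
Let $\Pi$ be a Poisson process of intensity $\lambda$, and let $m(x)=m_0(\operatorname{dist}(x,\Pi))$. Here $m_0$ is continuous and nonincreasing, $m_0=-b<0$ on $[r_1,\infty)$, and the growth rate $m_0(|x|)$ has positive spectral bound on $[-r_1,r_1]$. Assume {\bf(K)}, and suppose that for some $0<\gamma<\gamma'$,
\[
d\int_\R K(z)(e^{\gamma z}-1)\dd z=b,\qquad \int_\R K(z)e^{\gamma'z}\dd z<\infty .
\]
Put $\kappa=\lambda/\gamma$. Then $c_*>0$ if and only if $\kappa>1$. If $\kappa=1$, then $h(t)$ has order $t/\log t$ in probability. If $\kappa<1$, then $h(t)$ has order $t^\kappa$ in probability, and almost surely $\log h(t)/\log t\to\kappa$ for every spreading solution.
\end{coro}

Order $a(t)$ in probability means the following. For fixed initial data, the probability that spreading occurs and $h(t)/a(t)\notin[1/n,n]$ tends to zero as $t\to\infty$ and then $n\to\infty$. The transition resembles the one for random walks in random environments~\cite{S,KKS}. Our last result concerns the decaying growth rates of \cite[Proposition 6.1(ii)]{WZ}.

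\begin{coro}[Decaying growth rates]\label{co2}
Assume {\bf(K)}, let $K$ have compact support, and let $m(x)\sim\rho x^{-\beta}$ as $x\to\infty$, with $\rho>0$ and $0<\beta<2$. Then every spreading solution satisfies
\[
h(t)\sim\Big(\frac{2+3\beta}{2}\,\mu\sqrt{\frac{\nu\rho^3}{6d}}\;t\Big)^{2/(2+3\beta)}.
\]
\end{coro}

The difficulty in Theorem~\ref{th1} is that the linearization at $U_{0,\xi}$ has no uniform spectral gap. We show that a thin strip of habitat beyond $\xi$ produces a coercive term which controls the flux. The flux therefore relaxes faster than a slow front moves. The exceptional steps are paid for by earlier, much slower steps through a maximal inequality. The other tools are classical: Picone's inequality, Volterra's logarithmic Lyapunov function, absorption of cut-off errors by the cubic term, and Kingman's theorem~\cite{K}. We do not construct semi-waves. For kernels outside {\bf(K)} and Theorem~\ref{th3}(ii), media with very long gaps remain untreated.

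Section~\ref{s2} contains comparison principles and estimates for equilibria. Section~\ref{s3} proves Theorem~\ref{th1}, Section~\ref{s4} proves Theorems~\ref{th2} and~\ref{th3}, and Section~\ref{s5} proves the corollaries.

\section{Comparison principles and equilibria}\label{s2}

Below, $c$ and $C$ are positive constants that may change from line to line. We use the following facts from \cite[Section 6]{WZ}.
\begin{itemize}
\item Problem \eqref{1.1} has a unique global solution, and $0<u\le M_0:=\max\{M,\|u_0\|_\infty\}$ on $[0,h(t))$. It is spreading if $s(0,h_0)>0$.
\item The equilibrium $U_{y,\xi}\le M$ attracts, uniformly, all positive solutions of $v_t=\cL v-v^2$ on the fixed interval $[y,\xi]$.
\item If $s(y,\xi)>0$ for some $\xi$, then $U_{y,\xi}\to U_{y,\infty}$ locally uniformly, and the limit is a positive continuous equilibrium on $[y,\infty)$.
\end{itemize}
Fix $r_0\in(0,1]$ such that $K>0$ on $[-2r_0,2r_0]$. We take $r_0$ smaller than $l$ and than the lengths of the initial habitats under consideration.

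\subsection{Comparison principles}

We need \eqref{1.1} with an arbitrary left end $y$, and with data that do not vanish at $h_0$. Consider pairs $(u,h)$ in which $h$ is locally Lipschitz and nondecreasing, and $u\ge0$ is bounded, Lipschitz in $t$ and zero outside $[y,h(t)]$. Such a pair is a solution if $u_t=\cL u-u^2$ on $[y,h(t))$ and $h'=\mu\Phi_h[u]$. Upper and lower solutions are defined by the inequalities $\ge$ and $\le$, respectively.

\begin{lem}\label{l21}
Let $(u_1,h_1)$ be a lower solution and $(u_2,h_2)$ an upper solution, with left ends $y_1\ge y_2$. If $u_1\le u_2$ and $h_1\le h_2$ at $t=0$, the same holds for $t>0$.
\end{lem}

\begin{proof}
Put $w=(u_1-u_2)_+$ and $e=(h_1-h_2)_+$. Then $w_t\le dK*w+Cw+C\mathbf 1_{[h_2,h_1]}$. Since $Q$ is nonincreasing and $Q\le1$, we also have $e'\le\mu\|w\|_1$. Apply Gronwall's inequality to $\|w\|_1+e$.
\end{proof}

Let $s(y,\xi_0)>0$ and $0<\theta\le1$. Approximating the datum from below by admissible data, we obtain a solution $(v,g)$ with left end $y$, $v(0)=\theta U_{y,\xi_0}$ and $g(0)=\xi_0$. We call it a {\bf monotone solution}. Its initial pair is a stationary lower solution, so Lemma~\ref{l21} gives $v_t\ge0$. By comparison, $g(t)\to\infty$, $v(t)\le U_{y,g(t)}\le M$, and $v(t)\to U_{y,\infty}$ locally uniformly. Since $v_t\ge dK*v-(d+2M)v$ in the habitat,
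\begin{equation}\label{2.1}
v(t+1,\cdot)\ge c\,K*v(t,\cdot)\qquad\text{on }[y,g(t)].
\end{equation}
Finally, because $v_t\ge0$,
\begin{equation}\label{2.2}
\big(a\,v(t_1+at,x),\;g(t_1+at)\big)\ \text{ is an upper solution for all }a\ge1,\ t_1\ge0.
\end{equation}

\subsection{Equilibria and their fluxes}

Let $G\ge0$ be bounded, with positive infimum on a bounded interval $I$, and let $\varphi\in L^\infty(I)$. The inequality $2\varphi(x)\varphi(x')\le\varphi(x)^2G(x')/G(x)+\varphi(x')^2G(x)/G(x')$ and the evenness of $K$ give Picone's inequality
\begin{equation}\label{2.3}
\int\varphi\,\cL\varphi\le\int_I\varphi^2\,\frac{\cL G}{G}.
\end{equation}
Every equilibrium satisfies $(d-m+U)U=dK*U$ on its interval. There we therefore have
\begin{equation}\label{2.4}
U\ge\frac d{d+2M}\,K*U .
\end{equation}

\begin{lem}\label{l22}
Assume {\bf(K)}. There is $C_0=C_0(d,K,M,r_0)$ with the following properties. Let $V=U_{y,\xi}$ with $\xi\ge y+r_0$. Then $e^{C_0\eta}\Phi_\eta[V]$ is nondecreasing in $\eta\in[y+r_0,\xi]$, the function $e^{C_0\xi}F_y(\xi)$ is nondecreasing in $\xi$, and
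\begin{equation}\label{2.5}
\int Q(\xi+r-x)V(x)\dd x\ge(1-C_0r)F_y(\xi)\qquad\text{for }r\ge0 .
\end{equation}
\end{lem}

\begin{proof}
Put $b(\eta)=\int_y^\eta K(\eta-x)V(x)\dd x$. If $\eta-r_0\le\eta'\le\eta$ and $x\le\eta$, then $K(\eta'-x)\ge cK(\eta-x)$. By \eqref{2.4}, $V\ge cb(\eta)$ on $[\eta-r_0,\eta]$. Since $Q(r_0)>0$, it follows that $b(\eta)\le C_0\Phi_\eta[V]$. Hence
\[
\partial_\eta\Phi_\eta[V]=\tfrac12V(\eta)-b(\eta)\ge-C_0\Phi_\eta[V].
\]
This is the first assertion. The second follows from $F_y(\eta)\le\Phi_\eta[V]$. For \eqref{2.5}, use $Q(z)-Q(z+r)\le rK(z)$ for $z\ge0$, and $b(\xi)\le C_0F_y(\xi)$.
\end{proof}

\begin{lem}\label{l23}
Let $(u,h)$ solve \eqref{1.1}, and let $V=U_{y,\infty}$ with $y\le0$. Then $\|(u(t,\cdot)-V)_+\|_\infty\to0$ as $t\to\infty$.
\end{lem}

\begin{proof}
Put $w=(u-V)_+$. Where $w>0$,
\begin{equation}\label{2.6}
w_t\le\cL w-Vw-w^2 .
\end{equation}
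By \eqref{2.3} with $G=V$, we have $\frac12\frac{\mathrm d}{\mathrm dt}\|w\|_2^2\le-\|w\|_3^3$. Hence $f(t)=d\|K*w(t)\|_\infty$ belongs to $L^3(0,\infty)$. Since $d-m+V>0$, \eqref{2.6} gives $w_t\le f-w^2\le f+\ep^2-2\ep w$ for every $\ep>0$. Thus $\limsup_{t\to\infty}\|w(t)\|_\infty\le\ep/2$.
\end{proof}

\section{The adiabatic law}\label{s3}

Throughout this section we assume {\bf(K)}. Then $Q(z)\le Cz^{-2}$ for $z>0$, and $r\int_r^\infty Q\to0$ as $r\to\infty$. Since $K$ is nonincreasing,
\begin{equation}\label{3.1}
Q(z)\le\frac r\delta\int_z^{z+\delta}K+Q(z+r)\qquad\text{for }z\ge0,\ r\ge\delta>0 .
\end{equation}

\subsection{A flux inequality}

In the next lemma, the term $A^2/B$ is the gain provided by the strip $(\eta,\eta+\delta)$.

\begin{lem}\label{l31}
Let $0<\delta\le1\le R$ and $y<\eta\le\zeta\le\eta+1$, and put $\chi(x)=(1+(\zeta-x)/R)^{-3}$ for $x\le\zeta$. Let $G\ge0$ be bounded, with positive infimum on $[y,\eta+\delta]$, and put $P=\cL G/G$ there. Let $0\le w\le M_0$ vanish outside $[y,\eta]$, and set
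\[
A=d\int_\eta^{\eta+\delta}K*(\chi w),\qquad B=\int_\eta^{\eta+\delta}(P+d+M)>0 .
\]
Then, for every $N\ge\int\chi^2w^3$, and with $C=C(d,K,\delta)$,
\begin{align}
\int\chi^2w\,\cL w&\le\int\chi^2Pw^2-\frac{A^2}B+CR^{-5/3}N^{2/3},\label{3.2}\\
\Phi_\eta[w]&\le C\big(R^{2/5}A+R^{-8/15}N^{1/3}\big)+M_0\int_{R^2}^\infty Q .\label{3.3}
\end{align}
\end{lem}

\begin{proof}
\textit{Step 1: The estimate \eqref{3.2}.} Put $\varphi=\chi w$. Applying \eqref{2.3} to $\varphi+a\mathbf 1_{(\eta,\eta+\delta)}$ gives
\[
\int\varphi\,\cL\varphi\le\int P\varphi^2-2aA+a^2B,
\]
and we take $a=A/B$. Next,
\[
\int\chi^2w\,\cL w-\int\varphi\,\cL\varphi=\frac d2\iint K(x-x')w(x)w(x')\big(\chi(x)-\chi(x')\big)^2\dd x\dd x' .
\]
Let $\psi=\chi^{1/3}$. Then $|\psi(x)-\psi(x')|=\psi(x)\psi(x')|x-x'|/R$, so that
\[
\big(\chi(x)-\chi(x')\big)^2\le9R^{-2}|x-x'|^2\,\psi(x)^2\psi(x')^2\big(\psi(x)^4+\psi(x')^4\big).
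\]
By H\"older's and Young's inequalities, the double integral is at most
\[
18\nu R^{-2}\|\psi^4\|_3\|\psi^2w\|_3^2\le CR^{-5/3}N^{2/3}.
\]

\textit{Step 2: The estimate \eqref{3.3}.} Write $z=\eta-x$ and $r=R^{2/5}$. For $z\le R$, use \eqref{3.1} and $\chi\ge3^{-3}$. For $R<z\le R^2$, use $Q(z)\le C(z+r)^{-2}$. For $z>R^2$, use $w\le M_0$. This gives
\[
\Phi_\eta[w]\le CrA+C\int_0^{R^2}\frac{w(\eta-z)}{(z+r)^2}\dd z+M_0\int_{R^2}^\infty Q .
\]
By H\"older's inequality, the middle integral is at most
\[
CN^{1/3}\Big(\int_0^{R^2}\frac{1+z^3/R^3}{(z+r)^3}\dd z\Big)^{2/3}\le CN^{1/3}\big(r^{-2}+R^{-1}\big)^{2/3}\le CR^{-8/15}N^{1/3}.\qedhere
\]
\end{proof}

We now let $w,G,\eta,N$ depend on $t\in[0,\tau]$, with $\zeta$ and $\delta$ fixed.

\begin{lem}\label{l32}
Let $\tau,H\ge1$, $R=\sqrt\tau$ and $0<\ep<1$. Suppose that $\int_0^\tau B\dd t\le C_1\tau$, and that a Lipschitz function $Y$ satisfies
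\begin{equation}\label{3.4}
0\le Y\le C_1(RH)^{1/3}N^{2/3},\qquad Y'+\ep N+\frac{A^2}B\le C_1R^{-5/3}N^{2/3}.
\end{equation}
For every $\ep'>0$ there is $C_*=C_*(\ep',\ep,\delta,C_1,d,K,M_0)$ such that
\[
\tau\ge C_*H^{10}\quad\Longrightarrow\quad\int_{\ep\tau}^\tau\Phi_\eta[w]\dd t\le\ep' .
\]
\end{lem}

\begin{proof}
Multiply the second inequality in \eqref{3.4} by $t^3$ and integrate by parts. The first inequality and Young's inequality give
\[
\int_0^\tau t^3\Big(\ep N+\frac{A^2}B\Big)\dd t\le\frac\ep2\int_0^\tau t^3N\dd t+C\big(\tau RH+\tau^4R^{-5}\big).
\]
Hence $\int_{\ep\tau}^\tau(N+A^2/B)\dd t\le C\tau^{-3/2}H$. By H\"older's inequality,
\[
\int_{\ep\tau}^\tau A\dd t\le C\tau^{-1/4}H^{1/2},\qquad \int_{\ep\tau}^\tau N^{1/3}\dd t\le C\tau^{1/6}H^{1/3}.
\]
Inserting these bounds in \eqref{3.3}, we obtain
\[
\int_{\ep\tau}^\tau\Phi_\eta[w]\dd t\le C\tau^{-1/20}H^{1/2}+C\tau^{-1/10}H^{1/3}+M_0\,\tau\int_\tau^\infty Q .
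\]
Each term is small when $\tau/H^{10}$ is large.
\end{proof}

\subsection{Arrival times---Proof of Theorem~\ref{th1}}

We first bound the arrival times of monotone solutions from above, uniformly in the medium.

\begin{prop}\label{p31}
Let $(v,g)$ be a monotone solution with left end $y$, $g(0)=\xi_0$, and $v(0)\ge\sigma_0>0$ on $[y,\xi_0]$. Let $\mu\le\mu_0$. For every $\ep>0$ there is $C=C(\ep,d,K,M,r_0,\sigma_0,\mu_0)$ such that
\[
\mu\,g^{-1}(x)\le(1+\ep)\int_{\xi_0}^x\frac{\dd\xi}{F_y(\xi)}+C\big(1+\mu(x-\xi_0)\big)\qquad\text{for }x\ge\xi_0 .
\]
\end{prop}

\begin{proof}
Take $\delta=\ep\le r_0/2$ small. Constants denoted by $C_2$ do not depend on $\ep$. Put
\[
\xi_k=\xi_0+k\delta,\quad t_k=g^{-1}(\xi_k),\quad \tau_k=t_{k+1}-t_k,\quad L_k=\log(e+\mu\tau_k),\quad
H_k=\max_{1\le n\le k}\frac1n\sum_{j=k-n}^{k-1}L_j^3 .
\]
Since $v\ge\sigma_0$ on $[y,\xi_0]$, we have $\mu(\tau_0+\tau_1)\le C$.

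\textit{Step 1: A lower bound behind the front.} At some time $t\in[t_j,t_{j+1}]$, the flux $\Phi_g[v]$ equals $f_j:=\delta/(\mu\tau_j)$. Note that $f_j\le M\int_0^\infty Q$. Apply \eqref{3.1} with $r=C/f_j$, where $C$ is so large that $r\ge1$ and $M\int_r^\infty Q\le f_j/2$. We obtain
\[
\int_{g(t)}^{g(t)+\delta}K*v(t,\cdot)\ge cf_j^2 .
\]
The interval of integration lies in $[\xi_j,\xi_{j+2}]$, which has length at most $r_0$. Using $v_t\ge0$ and applying \eqref{2.1} twice, we find $v(t_{j+2}+2,\cdot)\ge cf_j^2$ on $[\xi_j,\xi_{j+2}]$. Therefore, for $k\ge2$, the function $\Lambda=\log(M/v(t_k+2,\cdot))\ge0$ satisfies
\begin{equation}\label{3.5}
\Lambda\le C\ \text{ on }[y,\xi_0],\qquad \Lambda\le CL_j\ \text{ on }[\xi_j,\xi_{j+2}]\quad(0\le j\le k-2).
\end{equation}

\textit{Step 2: Relaxation during a slow step.} We claim that there is $C_3$ such that, for $k\ge2$,
\begin{equation}\label{3.6}
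\tau_k\ge C_3H_k^{10}\quad\Longrightarrow\quad\mu\tau_k\le(1+C_2\ep)\int_{\xi_{k-2}}^{\xi_{k-1}}\frac{\dd\xi}{F_y(\xi)} .
\end{equation}
We work on $[t_k+2,t_{k+1}]$. If $C_3$ is large, the length $\tau$ of this interval is at least $\max\{H_k,(1-\ep)\tau_k\}$. In Lemma~\ref{l31}, take $R=\sqrt\tau$, $\eta=\zeta=\xi_{k-1}$, $G=v$, and
\[
w=(W-v)_+,\qquad\text{where }W=(1-\ep)V,\quad V=U_{y,\eta}.
\]
Then $P=v_t/v+v$. Where $w>0$, we have $\cL w\ge\cL W-\cL v=WV-Pv$ and $w+v=W$. Put $N=\int\chi^2W^2w\ge\int\chi^2w^3$. From \eqref{3.2},
\begin{equation}\label{3.7}
\int\chi^2wW\Big(V-v-\frac{v_t}v\Big)+\frac{A^2}B\le CR^{-5/3}N^{2/3}.
\end{equation}
Define
\[
Y=\int_y^\eta\chi^2W^2\,\Psi(v/W)\dd x,\qquad \Psi(r)=(r-1-\log r)\mathbf 1_{\{r<1\}} .
\]
Then $Y'=-\int\chi^2wWv_t/v$. Also $V-v\ge\ep W$ where $w>0$. Hence \eqref{3.7} implies the second inequality in \eqref{3.4}.

For the first inequality, use $\Psi(r)\le(1-r)_+\log(1/r)$ and $v_t\ge0$ to get
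\[
W^2\Psi(v/W)\le\Lambda wW\le\Lambda(W^2w)^{2/3}.
\]
By \eqref{3.5} and summation by parts,
\[
\int_y^\eta\chi^2\Lambda^3\le CR+C\sum_{j=0}^{k-2}\Big(1+\frac{(k-2-j)\delta}R\Big)^{-6}L_j^3\le CRH_k .
\]
H\"older's inequality now gives $Y\le C(RH_k)^{1/3}N^{2/3}$. Finally, $P=\partial_t\log v+v$, so \eqref{3.5} yields $\int B\dd t\le C(\tau+L_{k-2})\le C\tau$.

Thus Lemma~\ref{l32} applies with $H=H_k$ and $\ep'=\ep\delta/\mu_0$, provided $C_3$ is large. Since $0\le g-\eta\le2\delta$, \eqref{2.5} gives
\[
\Phi_g[v]\ge\int Q(g-x)(W-w)\dd x\ge(1-\ep)(1-2C_0\delta)F_y(\eta)-\Phi_\eta[w].
\]
Integrating $g'=\mu\Phi_g[v]$ over the last $(1-\ep)\tau$ units of time, we obtain
\[
\delta\ge(1-C_2\ep)\,\mu\tau_kF_y(\xi_{k-1})-\ep\delta .
\]
By Lemma~\ref{l22}, $F_y\le e^{C_0\delta}F_y(\xi_{k-1})$ on $[\xi_{k-2},\xi_{k-1}]$. This proves \eqref{3.6}.

\textit{Step 3: Summation.} By the Hardy--Littlewood maximal inequality in $\ell^{10}$,
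\[
\mu C_3\sum_{k=2}^{n-1}H_k^{10}\le C\mu\sum_{j=0}^{n-1}L_j^{30}\le\ep\mu t_n+C\mu n .
\]
Together with \eqref{3.6}, this gives, for $n\ge2$,
\[
(1-\ep)\mu t_n\le(1+C_2\ep)\int_{\xi_0}^{\xi_{n-2}}\frac{\dd\xi}{F_y(\xi)}+C(1+\mu n).
\]
Take the least $n\ge2$ with $\xi_n\ge x$, and rename $\ep$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
At any time after $T(x_0)$, the function $u$ lies above a small multiple of $U_{0,x_0}$. Lemma~\ref{l21} and Proposition~\ref{p31} therefore give the upper bound for $\mu T$ in \eqref{1.2}.

For the lower bound, put $\delta=\ep$, $\xi_k=x_0+k\delta$, $t_k=T(\xi_k)$ and $\tau_k=t_{k+1}-t_k$. Choose $a\ge1$ with $u(t_0,\cdot)\le aU_{0,x_0}$. Fix $k$ and let $V=U_{0,\xi_{k+2}}$. Comparison on the fixed interval $[0,\xi_{k+2}]$ and Lemma~\ref{l22} show that
\begin{equation}\label{3.8}
u\le aV,\qquad \Phi_{h(t)}[V]\le e^{2C_0\delta}F_0(\xi_{k+2})\qquad\text{for }t\in[t_k,t_{k+1}].
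\end{equation}
If $\tau_k\ge1$, apply Lemma~\ref{l31} with $w=(u-V)_+$, $G=V$, $\eta=h(t)$, $\zeta=\xi_{k+1}$, $R=\sqrt{\tau_k}$ and $N=\int\chi^2w^3$. Here $P=V$, so $B\le C$. The function $w$ satisfies \eqref{2.6}. By \eqref{3.2} and H\"older's inequality, $Y=\frac12\int\chi^2w^2$ satisfies \eqref{3.4} with $H=1$.

Let $C_*\ge1$ be given by Lemma~\ref{l32} with $\ep'=\ep\delta/\mu$, and suppose that $\tau_k\ge C_*$. Use $u\le aV$ during the first $\ep\tau_k$ units of time, and $u\le V+w$ afterwards. This gives
\[
\delta\le(1+a\ep)e^{2C_0\delta}\mu\tau_kF_0(\xi_{k+2})+\ep\delta .
\]
If $\tau_k<C_*$, then \eqref{3.8} gives $\delta/F_0(\xi_{k+2})\le C$. In both cases, by Lemma~\ref{l22},
\[
\int_{\xi_{k+2}}^{\xi_{k+3}}\frac{\dd\xi}{F_0(\xi)}\le\frac{\delta e^{C_0\delta}}{F_0(\xi_{k+2})}\le(1+C_2\ep)\mu\tau_k+C,
\]
with $C_2$ independent of $\ep$. Summing over all $k$ with $\xi_{k+1}\le x$ completes the proof of \eqref{1.2}.

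The remaining assertions follow from \eqref{1.2}, since $F_0$ and $h'$ are bounded.
\end{proof}

\section{Spreading in random media}\label{s4}

In this section we assume {\bf(E)}.

\subsection{Passage times}

Suppose that $U\ge\sigma$ is an equilibrium and that $m$ is changed by at most $\ep<\sigma$. Then $(1\pm\ep/\sigma)U$ are upper and lower solutions for the new growth rate. Hence the set $\mathcal G$ of favorable points is closed. By the ergodic theorem it has positive density. So $p(x)$ is well defined, and $\ell(x)=o(x)$ almost surely.

We say that $v$ has {\bf colonized} $q\in\mathcal G$ if $v\ge\frac12U_{q-l,q}$.

\begin{lem}\label{l41}
Let $(v,g)$ be a monotone solution with left end $y$. Let $I\subset[y,g(t)]$ be an interval with $|I|\ge l$ and $\int_Iv(t,\cdot)\ge a$, where $0<a\le1$. Then $v(t+C|I|,\cdot)\ge ae^{-C|I|}$ on $I$, and every favorable patch in $I$ is colonized by time $t+C(|I|+\log(1/a))$. The constant $C$ is deterministic.
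\end{lem}

\begin{proof}
Divide $I$ into equal pieces of length between $r_0/4$ and $r_0/2$. One piece carries mass at least $ca/|I|$. By \eqref{2.1}, mass $a'$ on a piece gives $v\ge ca'$ on that piece and its neighbors one time unit later. Iteration proves the first assertion. The second follows because $\theta(t)U_{q-l,q}$ is a lower solution on $[q-l,q]$ when $0<\theta<1$ and $\theta'=\sigma\theta(1-\theta)$.
\end{proof}

The same iteration, based on \eqref{2.4}, shows that an equilibrium satisfies
\begin{equation}\label{4.1}
\min_IU\ge e^{-C|I|}\int_IU\qquad\text{on every subinterval $I$ with }|I|\ge l .
\end{equation}

For $p\in\mathcal G$, let $(v_p,g_p)$ be the monotone solution with left end $p-l$ and initial pair $(\frac12U_{p-l,p},p)$. For $x\le x'$, let $S(x,x')$ be the time at which $v_{p(x)}$ colonizes $p(x')$. This process is stationary. For $x\le x'\le x''$, Lemmas~\ref{l21} and~\ref{l41} give
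\begin{align}
S(x,x'')&\le S(x,x')+S(x',x''),\label{4.2}\\
S(x,x')&\le S(x,x'')+C\big(\ell(x')+x''-x'\big),\label{4.3}\\
S(x,x')&\le g_{p(x)}^{-1}(p(x'))+C\big(1+p(x')-p(x)\big).\label{4.4}
\end{align}
The next result does not require $S(0,1)$ to be integrable.

\begin{prop}\label{p41}
Suppose that $S(0,n)=O(n)$ almost surely. There is a constant $c_*\in(0,\infty]$ such that, almost surely:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $S(x,x')/x'\to1/c_*$ as $x'\to\infty$ for every $x$, and every spreading solution satisfies $\liminf h(t)/t\ge c_*$.
\item If $\int_0^\infty Q<\infty$, then $c_*<\infty$ and $g_p(t)/t\to c_*$ for every $p\in\mathcal G$. If in addition $\ell(0)$ is bounded or $K$ is nonincreasing on $[0,\infty)$, then every spreading solution satisfies $h(t)/t\to c_*$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The events $E_j=\{S(0,n)\le jn\text{ for all }n\ge1\}$ exhaust the probability space up to a null set. On $E_j$, let $n_1<n_2<\cdots$ be the return times to $E_j$ under the unit shift. By Kac's lemma, $n_1$ is integrable on $E_j$, and hence so is $S(0,n_1)\le jn_1$. Apply the theorems of Birkhoff and Kingman to the first-return map. They show that $n_k/k$ and $S(0,n_k)/k$ have finite limits. In particular $n_{k+1}/n_k\to1$, and by \eqref{4.3} the ratio $S(0,x')/x'$ has a finite limit almost surely.

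By \eqref{4.2}, the upper and lower limits of $S(x,x')/x'$ are nondecreasing in $x$. They are also stationary, so they do not depend on $x$. By ergodicity they equal a constant $1/c_*$.

Since $g_p(S(p,x))\ge p(x)$, we have $\liminf g_p(t)/t\ge c_*$. A spreading solution eventually colonizes any favorable $p\ge l$, so Lemma~\ref{l21} proves (i).

(ii) \textit{Step 1: Monotone solutions.} The derivative $g_p'$ is bounded, so $c_*<\infty$. Fix $\ep>0$ and choose $R$ with $\mu M\int_R^\infty Q\le\ep/2$. Given $t$, let $t'\le t$ be the last time with $g_p'(t')\ge\ep$. If there is no such time, then $g_p(t)\le p+\ep t$. Otherwise, put $x=g_p(t')$. Then $g_p(t)\le x+\ep t$, and $v_p(t',\cdot)$ has mass at least $\ep/(2\mu)$ on $[x-R,x]$. By Lemma~\ref{l41},
\[
S(p,x)\le t+C\ell(x)+C_\ep=t+o(t).
\]
Hence $x\le c_*t+o(t)$, and $g_p(t)/t\to c_*$.

\textit{Step 2: Large initial data.} Put $p=p(0)$, $y=p-l$ and $V=U_{y,\infty}$. We claim that, for every $\ep>0$,
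\begin{equation}\label{4.5}
u(t,\cdot)\le(1+\ep)V\qquad\text{for all large }t .
\end{equation}
If $\ell(0)$ is bounded, then $\inf V>0$ by \eqref{4.1}, and Lemma~\ref{l23} gives \eqref{4.5}.

Now let $K$ be nonincreasing, and put $\bar w(x)=\sup_{t\ge0}(u(t,x)-V(x))_+$. The support of $u$ is bounded on bounded time intervals, so Lemma~\ref{l23} implies $\bar w(x)\to0$ as $x\to\infty$. Since $V\ge\sigma$ on $\mathcal G$, we get $\int_y^R(\ep V-\bar w)\to\infty$ as $R\to\infty$. Choose $R>h_0$ at which this integral equals its running maximum. Then $\int_r^R(\ep V-\bar w)\ge0$ for all $r\in[y,R]$. For $x\ge R$, the function $K(x-\cdot)$ is nonnegative and nondecreasing on $[y,R]$. Consequently,
\[
\int_y^RK(x-x')u(t,x')\dd x'\le(1+\ep)\int_y^RK(x-x')V(x')\dd x'\qquad(x\ge R,\ t\ge0).
\]
Therefore $w=(u-(1+\ep)V)_+\mathbf 1_{[R,\infty)}$ satisfies $w_t\le dK*w+Cw$ and $w(0,\cdot)=0$, so $w\equiv0$. On $[y,R]$, Lemma~\ref{l23} applies directly. This proves \eqref{4.5}.

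Fix a time $t_0$ at which \eqref{4.5} holds. Since $v_p\to V$ locally uniformly, there is $t_1$ with $u(t_0,\cdot)\le(1+2\ep)v_p(t_1,\cdot)$ and $h(t_0)\le g_p(t_1)$. By \eqref{2.2}, $h(t_0+t)\le g_p(t_1+(1+2\ep)t)$. Hence $\limsup h(t)/t\le(1+2\ep)c_*$.
\end{proof}

\subsection{The criterion for positive speed---Proof of Theorem~\ref{th2}}

We first show that the left end has little influence on the flux.

\begin{lem}\label{l42}
Assume {\bf(K)}. Let $0<\delta\le1$, $\xi-y\ge1$ and $s(y,\xi)>0$. Then
\[
F_{-\infty}(\xi)\le e^{C_0\delta}F_y(\xi+\delta)+\frac{C_\delta}{\xi-y}.
\]
\end{lem}

\begin{proof}
For $y'<y$, put $V=U_{y',\xi}$, $W=U_{y,\xi+\delta}$ and $w=(V-W)_+\mathbf 1_{[y,\xi]}$. Where $w>0$,
\[
\cL w\ge(V+W)w-dMQ(x-y).
\]
Apply Lemma~\ref{l31} with $G=W$, $\eta=\zeta=\xi$, $R^2=\xi-y$ and $N=\int\chi^2w^3$. Here $P=W$ and $B\le C$. Splitting $[y,\xi]$ at its midpoint gives $\int_y^\xi\chi^2Q(x-y)^{3/2}\dd x\le CR^{-5}$. Since $V\ge w$, \eqref{3.2} and H\"older's inequality imply
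\[
N+cA^2\le CR^{-5/3}N^{2/3}+CR^{-10/3}N^{1/3}.
\]
Thus $N+A^2\le CR^{-5}$, and \eqref{3.3} gives $\Phi_\xi[w]\le CR^{-2}$. Finally,
\[
\Phi_\xi[V]\le\Phi_\xi[W]+\Phi_\xi[w]+M\int_{R^2}^\infty Q .
\]
Apply Lemma~\ref{l22} to $W$, and let $y'\to-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
\textit{Case 1: $\mathcal H=\infty$.} Since $F_0\le F_{-\infty}$, the ergodic theorem gives $\Theta(x)/x\to\infty$. By Theorem~\ref{th1}, all assertions hold with $c_*=0$.

\textit{Case 2: $\mathcal H<\infty$.} By Lemma~\ref{l22} and the ergodic theorem,
\[
\frac1{F_{-\infty}(\xi)}\le e^{C_0}\int_{\xi-1}^\xi\frac{\dd\eta}{F_{-\infty}(\eta)}=o(\xi).
\]
Let $p=p(0)$ and $y=p-l$. Lemma~\ref{l42} now gives $F_y(\xi+\delta)\ge(e^{-C_0\delta}-o(1))F_{-\infty}(\xi)$. Since $\delta$ is arbitrary and $F_y\le F_{-\infty}$,
\[
\frac1x\int_p^x\frac{\dd\xi}{F_y(\xi)}\to\mathcal H .
\]
By Proposition~\ref{p31} and \eqref{4.4}, $S(0,n)=O(n)$. Proposition~\ref{p41} yields (i) with $0<c_*<\infty$, and (ii) follows.

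For (iii), note that $v_p\le U_{y,g_p}$ implies $g_p'\le\mu F_y(g_p)$. Together with Proposition~\ref{p31}, this gives
\[
\mathcal H\le\mu/c_*(\mu)\le(1+\ep)\mathcal H+C_\ep\mu,
\]
where $C_\ep$ is uniform for bounded $\mu$. Let $\mu\searrow0$ and then $\ep\searrow0$.
\end{proof}

\subsection{General kernels---Proof of Theorem~\ref{th3}}

\begin{proof}[Proof of Theorem~\ref{th3}\textup{(i)}]
\textit{Step 1: $S(0,1)$ is integrable.} In case (a), $p(1)-p(0)$ is bounded. Suppose that $g_{p(0)}$ has reached a point $\xi\le p(1)$. By Lemma~\ref{l41}, after a bounded time the density is at least $c$ up to $\xi$. The front then reaches $\xi+r_0$ in a bounded time. Hence $S(0,1)\le C$ by \eqref{4.4}.

In case (b), the initial patch alone gives $g_p'\ge cQ(g_p-p+l)$. For $p(n)\le\xi\le n+1$, we have $\xi-p(n)+l\le\ell(\xi-1)+1$. Thus \eqref{4.4} implies
\[
S(n,n+1)\le C+C\int_{p(n)}^{p(n+1)}\frac{\dd\xi}{Q(\ell(\xi-1)+1)} .
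\]
Averaging over $n$ and applying the ergodic theorem to both sides gives $\E[S(0,1)]<\infty$.

In both cases $S(0,n)=O(n)$, so Proposition~\ref{p41} applies. Since $\int_\R|z|K=2\int_0^\infty Q$, it remains to show that $\int_0^\infty Q=\infty$ implies $c_*=\infty$.

\textit{Step 2: Infinite first moment.} Write $(v,g)=(v_{p(0)},g_{p(0)})$ and $\bar S(x)=\sup_{0\le x'\le x}S(0,x')$. For integers $x\ge0$ and $D\ge2$, put $\Delta=\bar S(x+D)-\bar S(x)$. By \eqref{4.2} and Lemma~\ref{l41},
\[
0\le\Delta\le C+\sum_{n=x}^{x+D-1}S(n,n+1).
\]
Hence the variables $\Delta/D$ are uniformly integrable, jointly in $x$ and $D$.

There are arbitrarily large $D$ such that $Q(2D)\ge D^{-3}$ in case (a), and $K(2D)\ge D^{-3}$ in case (b). Fix such a $D$. After time $\bar S(x)$, and as long as $g\le x+D$,
\[
g'\ge\frac{\mu\sigma}2\int_0^x\mathbf 1_{\mathcal G}(x')Q(x+D-x')\dd x' .
\]
The integral has the same law as $\int_{-x}^0\mathbf 1_{\mathcal G}(x')Q(D-x')\dd x'$. The latter tends to infinity almost surely, because $\mathcal G$ has positive density and $Q$ is monotone and nonintegrable. So the front passes $x+D$ by time $\bar S(x)+1$, with probability tending to one as $x\to\infty$.

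Suppose that this happens, that $\ell(x)\le D$, and that $x$ is large. We claim that $K*v\ge cD^{-3}$ on $[p(x),x+D]$ at time $\bar S(x)+C$, with $c,C$ independent of $D$. In case (b), the patch at $p(x)$ gives $K*v\ge cK(2D)$. In case (a), Lemma~\ref{l41} gives $v\ge c$ on $[0,p(x)]$, so that $K*v\ge c(Q(2D)-Q(x-D))$. This proves the claim. By \eqref{2.1} and Lemma~\ref{l41}, applied to each favorable patch, we obtain $\Delta\le C\log D$.

Since $\mathbb P(\ell(0)>D)\to0$, uniform integrability shows that $\limsup_{x\to\infty}\E[\Delta]/D$ tends to zero along the chosen values of $D$. By Fatou's lemma,
\[
1/c_*\le\liminf_{n\to\infty}\E[\bar S(nD)]/(nD)\le\limsup_{x\to\infty}\E[\Delta]/D .
\]
Hence $c_*=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}\textup{(ii)}]
Put $\bar U=\E[U_{-\infty,\infty}(0)]$ and
\[
q(\xi)=\int_0^\xi Q\sim\frac{k\,\xi^{2-\alpha}}{(\alpha-1)(2-\alpha)} .
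\]
The functions $r\mapsto\xi Q(\xi r)/q(\xi)$ converge in $L^1(0,1)$ as $\xi\to\infty$. By the ergodic theorem, every bounded stationary function $f$ of the medium therefore satisfies
\begin{equation}\label{4.6}
\frac1{q(\xi)}\int_0^\xi Q(\xi-x)f(x)\dd x\to\E[f(0)],
\end{equation}
and sets of measure $o(\xi)$ do not affect the limit. With Lemma~\ref{l23}, this gives $h'\le(\mu\bar U+o(1))q(h)$. In particular, for each fixed $C$, the time $t'=t-C\log h(t)$ tends to infinity and satisfies $h(t')/h(t)\to1$.

For large times, $u\ge c$ on $[0,1]$. Hence $K*u\ge cx^{-\alpha}$ for $x\ge x_1$, with $x_1$ fixed, and so $u(t'+1,\cdot)\ge ch(t)^{-\alpha}$ on $[x_1,h(t')]$. Fix $R,\ep>0$. Let $f(x)=U_{x-R,x+R}(x)$ if this equilibrium is at least $\ep$ throughout its interval, and $f(x)=0$ otherwise. Use the lower solutions $\theta(t)U_{x-R,x+R}$ with $\theta'=\ep\theta(1-\theta)$. For $C$ large, they give
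\[
u(t,x)\ge(1-\ep)f(x)\qquad\text{for }x_1+R\le x\le h(t')-R .
\]
By \eqref{4.6}, $\liminf h'/q(h)\ge\mu(1-\ep)\E[f(0)]$. Letting $\ep\searrow0$ and then $R\to\infty$, we obtain $h'\sim\mu\bar Uq(h)$. Integration gives the result.
\end{proof}

\section{Applications to sublinear spreading}\label{s5}

By Theorem~\ref{th1}, both corollaries reduce to estimates for the equilibrium flux.

\subsection{A Poisson landscape---Proof of Corollary~\ref{co1}}

\begin{proof}
We may assume $\gamma'\le2\gamma$. Let $x_1<x_2<\cdots$ be the points of $\Pi$ in $(r_1,\infty)$. With $l=2r_1$ and a deterministic $\sigma$, each $x_i+r_1$ is favorable. Put $\cL_0v=dK*v-(d+b)v$, so that $\cL_0e^{\pm\gamma x}=0$. Note that $\cL_0v<0$ at a positive global maximum of $v$. Write $V=U_{0,\xi}$.

\textit{Step 1: An upper bound for the flux.} Let $x_i+r_1\le\xi\le x_{i+1}-r_1$. Then $\cL_0V\ge0$ on $[x_i+r_1,\xi]$, and the maximum principle gives $V(x)\le Me^{-\gamma(x-x_i-r_1)}$ for all $x$. Since $\int_0^\infty Q(z)e^{\gamma z}\dd z<\infty$,
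\begin{equation}\label{5.1}
F_0(\xi)\le Ce^{-\gamma(\xi-x_i)} .
\end{equation}

\textit{Step 2: A lower bound for the flux.} We claim that
\begin{equation}\label{5.2}
F_0(\xi)\ge ce^{-\gamma(\xi-x_i)}\qquad\text{for all }\xi\ge x_i+r_1 .
\end{equation}
Translate $x_i+r_1$ to the origin. For bounded $\xi$, the claim follows from Lemma~\ref{l22}. For large $\xi$, set
\[
\varphi(x)=\big(e^{-\gamma x}+e^{-\gamma'x}-2e^{\gamma(x-2\xi)}\big)\mathbf 1_{\{x\ge0\}} .
\]
We have $\cL_0e^{-\gamma'x}=c_1e^{-\gamma'x}$ with $c_1>0$. Hence there is $R$, independent of $\xi$, such that
\[
\cL_0\varphi\ge e^{-\gamma'x}\Big(c_1-2d\int_x^\infty K(z)e^{\gamma'z}\dd z\Big)\ge\frac{c_1}2e^{-\gamma'x}\ge\frac{c_1}8\varphi_+^2\qquad\text{for }x\ge R .
\]
By \eqref{4.1}, $V\ge c$ on $[0,R]$. Also $\varphi\le0$ on $[\xi,\infty)$. So for a small fixed $\ep\le c_1/8$, we have $\ep\varphi\le V$ outside $(R,\xi)$. Since $m\ge-b$, we have $\cL_0V\le V^2$ on $[R,\xi]$. At a positive maximum of $\ep\varphi-V$ we would obtain $\cL_0(\ep\varphi-V)\ge(\ep\varphi)^2-V^2>0$, which is impossible.

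Thus $V\ge\ep\varphi$. If $e^{\gamma L}=2$, then $V\ge\ep e^{-\gamma\xi}$ on $[\xi-L-1,\xi-L]$. Lemma~\ref{l22} gives $\Phi_\xi[V]\ge c\,\Phi_{\xi-L}[V]\ge ce^{-\gamma\xi}$, which is \eqref{5.2}.

\textit{Step 3: Summation.} Put $Z_n=\sum_{i<n}e^{\gamma(x_{i+1}-x_i)}$. The summands are independent and have tail $\mathbb P(\,\cdot>r)=r^{-\kappa}$ for $r\ge1$. By \eqref{5.1} and \eqref{5.2},
\[
cZ_n-Cn-O(1)\le\Theta(x_n)\le CZ_n+O(1),
\]
with deterministic $c,C$. Also $x_n\sim n/\lambda$.

If $\kappa>1$, then $Z_n=O(n)$, and Theorem~\ref{th1} gives $c_*>0$. If $\kappa\le1$, then $Z_n/n\to\infty$. Theorem~\ref{th1} now gives $c_*=0$ and $cZ_n\le\mu T(x_n)\le CZ_n$ for large $n$.

The remaining assertions follow by inversion from classical limit theorems for such sums. For $\kappa=1$, $Z_n/(n\log n)\to1$ in probability. For $\kappa<1$, $Z_n/n^{1/\kappa}$ converges in law to a positive stable variable, and $\log Z_n/\log n\to1/\kappa$ almost surely.
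\end{proof}

\subsection{Decaying growth rates---Proof of Corollary~\ref{co2}}

\begin{proof}
Hypothesis {\bf(M)} holds by \cite[Proposition 6.1(ii)]{WZ}. We prove that
\begin{equation}\label{5.3}
F_0(\xi)\sim\sqrt{\nu/(6d)}\;m(\xi)^{3/2}\qquad\text{as }\xi\to\infty .
\end{equation}
Integrating $1/F_0$ and applying Theorem~\ref{th1} then gives the corollary. Let $\operatorname{supp}K\subset[-r,r]$, and put $V=U_{0,\xi}$, $\ep=m(\xi)$ and $D=d\nu/2$. We use the variable $z=\sqrt\ep(\xi-x)$. Note that $\ep\xi^2\to\infty$.

\textit{Step 1: An upper bound.} For $0<a<1$, let $m_a=\max_{[a\xi,\xi]}m$ and $f(x)=C_1(x-a\xi)^{-2}$. If $C_1$ is large, then $f\ge M$ on $(a\xi,a\xi+2r]$, and $d(K*f-f)\le f^2$ beyond $a\xi+2r$. So $\cL(m_a+f)\le(m_a+f)^2$ on $[a\xi+2r,\xi]$. Evaluating the equations at a maximum of $V/(m_a+f)$ shows that $V\le m_a+f$. Since $a$ may be taken close to $1$, we have $V\le(1+o(1))\ep$, uniformly for bounded $z\ge0$.

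\textit{Step 2: The boundary layer.} The function $k(x)=\frac2\nu\int_{|x|}^\infty Q$ is a probability density supported in $[-r,r]$, and $W=k*V$ satisfies $DW''=d(K*V-V)$. The right-hand side equals $V^2-mV$ on $(0,\xi)$. It equals $dK*V\ge0$ beyond $\xi$, and $W=0$ beyond $\xi+r$. Hence
\begin{equation}\label{5.4}
-DW'(\xi)=dF_0(\xi),\qquad 0\le W(\xi)\le r|W'(\xi)| .
\end{equation}
By Step~1, the functions $\varphi_\xi(z)=W(x)/\ep$ are bounded in $C^{1,1}_{\rm loc}([0,\infty))$. Let $\varphi$ be a limit in $C^1_{\rm loc}$ along a sequence $\xi\to\infty$. Then $0\le\varphi\le1$, and $\varphi(0)=0$ by \eqref{5.4}.

For $z$ in a compact subset of $(0,\infty)$ and fixed $n$, iterating the equation gives $V=K^{*n}*V+O(n\ep^2)$. By the local limit theorem, $\sup_{|x|\le r}\|K^{*n}(\cdot+x)-K^{*n}\|_1\to0$ as $n\to\infty$. It follows that $V-W=o(\ep)$ for such $z$. Consequently,
\[
D\varphi''+\varphi-\varphi^2=0\qquad\text{on }(0,\infty).
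\]
Applying \eqref{2.3} with $G=V$ and passing to the limit gives $\int\varphi\psi^2\ge\int(\psi^2-D\psi'^2)$ for all $\psi\in C_c^\infty(0,\infty)$. Hence $\varphi\not\equiv0$. Being concave and nonnegative, $\varphi$ increases, and its limit must be $1$. Multiplying the equation by $\varphi'$ and integrating, we find $D\varphi'(0)^2=1/3$.

This value does not depend on the sequence. By \eqref{5.4},
\[
\ep^{-3/2}F_0(\xi)=\frac Dd\,\varphi_\xi'(0)\to\frac1d\sqrt{\frac D3}=\sqrt{\frac\nu{6d}},
\]
which is \eqref{5.3}.
\end{proof}

\end{document}
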